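\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\TT}{\mathbf T}
\newcommand{\HFa}{\widehat{\mathrm{HF}}}
\newcommand{\CFa}{\widehat{\mathrm{CF}}}
\newcommand{\gr}{\mathrm{gr}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A lattice bound for branched double covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the Heegaard Floer homology of the branched double cover of a
highly twisted link from below by the total volume of a virtual
zonotope. The bound remains positive when the determinant is one. It
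therefore rules out $L$-space homology spheres when the twist regions
are long and of comparable lengths. For diagrams with a single
non-alternating twist region, it shows that the $L$-space threshold is
asymptotically a minimal cut in the Tait graph.
\end{abstract}

\maketitle

\section{Introduction}

Lattice homology was introduced by N\'emethi \cite{Nem} as a
combinatorial model for the Heegaard Floer homology of a plumbed
3-manifold. Ozsv\'ath, Stipsicz and Szab\'o \cite{OSS} related the two
theories by a spectral sequence, and Zemke \cite{Zem} proved that they
are isomorphic. The Floer homology of the boundary of a plumbing tree
is thus governed by the values of a quadratic function on a lattice.

These manifolds are branched double covers of arborescent links, and
none of them is hyperbolic. The hyperbolic case is where the main
questions remain. For example, Ozsv\'ath and Szab\'o conjectured that
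an irreducible integer homology sphere with $\dim\HFa=1$ is $S^3$ or
the Poincar\'e sphere. This is known for Seifert fibered and for
toroidal manifolds; see \cite{Eft,HRW} and the references there.

In this paper we show that part of the lattice picture persists for
branched double covers of arbitrary links, once their twist regions
are long. We describe a diagram by a \emph{template} $G$, which has one
edge $e$ for each twist region, together with the signed numbers $w_e$
of crossings in these regions. Let $Y(G,w)$ be the branched double
cover. In Section~\ref{sec:back} we attach to these data an explicit
integer-valued function $\chi_w$ on a vector space of dimension
$D=D(G)$, and we put
\[
V(w)=\int|\chi_w| .
\]
For an alternating diagram, $\chi_w$ is, up to sign, the indicator
function of a zonotope. Floer homology is taken over $\Z/2\Z$
throughout, and $|H_1|$ means $0$ when $H_1$ is infinite.

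\begin{thm}\label{thm:main}
Let $G$ be a reduced template with $n\geq1$ edges. There is a constant
$C$ such that for every weight vector $w$, with $t=\max_e|w_e|$,
\begin{equation}\label{eq:main}
\dim\HFa(Y(G,w))\ \geq\ V(w)-C\,t^{D-\frac1{D^2+1}} .
\end{equation}
Moreover:
\begin{itemize}
\item $D\geq n/3$.
\item The function $V$ is continuous on $\R^n$, homogeneous of degree
$D$, and positive at every point with no zero coordinate.
\item $|H_1(Y(G,w))|$ differs from $|\int\chi_w|$ by at most
$Ct^{D-1}$.
\end{itemize}
\end{thm}

The standard bound $\dim\HFa\geq|H_1|$ corresponds to $|\int\chi_w|$.
The theorem moves the absolute value inside the integral. No
assumption is made on the determinant, so the result applies to
homology spheres.

\begin{cor}\label{cor:poinc}
For all $n,K\geq1$ there are $c,N>0$ with the following property. If
$G$ is a reduced template with $n$ edges, $t\geq N$, and
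$t/K\leq|w_e|\leq t$ for all $e$, then
$\dim\HFa(Y(G,w))\geq c\,t^{n/3}>1$. In particular, $Y(G,w)$ is not an
$L$-space homology sphere.
\end{cor}

Our second application shows that the bound can locate the boundary of
the set of $L$-spaces. Suppose that all edges of a connected Tait graph
are positive, except for one family of $r$ parallel negative edges.
Let $\lambda$ be the least number of positive edges in a cut separating
the two ends of this family.

\begin{thm}\label{thm:cut}
If $r>\lambda$, the link is quasi-alternating, and so its branched
double cover is an $L$-space. Conversely, for all $n$, $K$ and
$\epsilon>0$ there is an $N$ with the following property. If the
diagram comes from a reduced template with $n$ edges, with
$t/K\leq|w_e|\leq t$ and $t\geq N$, and if $r\leq(1-\epsilon)\lambda$,
then the branched double cover is not an $L$-space.
\end{thm}

For the pretzel link $P(p,q,-r)$ we have $\lambda=\min(p,q)$, the
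threshold familiar from \cite{CK,GreeneQA}. For fillings of a single
Floer simple manifold, Rasmussen and Rasmussen \cite{RR} express the
$L$-space interval in terms of Turaev torsion. Theorem~\ref{thm:main}
allows any number of twist regions of either sign.

The proof of Theorem~\ref{thm:main} rests on Greene's spanning tree
model and his grading formula \cite{Greene}. When the determinant is
large, most generators fall into small clusters which the differential
cannot leave for grading reasons, and $\chi_w$ records their Euler
characteristics. The skein triangle then carries the estimate over to
small determinants. The function $\chi_w$ comes from a virtual polytope
in the sense of Pukhlikov and Khovanskii \cite{PK}. Related signed
tilings appear in \cite{DM}.

\begin{rem}
These results fall short of a lattice formula for branched double
covers, and of the Ozsv\'ath--Szab\'o conjecture for them. We obtain
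only a lower bound, and only to leading order. The constant $N$ in
Corollary~\ref{cor:poinc} depends on the number of twist regions and on
the ratio of their lengths, and we have not been able to remove either
dependence.
\end{rem}

Section~\ref{sec:back} introduces templates and the function $\chi_w$.
Section~\ref{sec:review} states the results from Floer theory that we
use. Theorem~\ref{thm:main} and Corollary~\ref{cor:poinc} are proved in
Section~\ref{sec:bound}, and Theorem~\ref{thm:cut} in
Section~\ref{sec:cut}. The properties of $\chi_w$ are verified in an
Appendix.

\section{Background}\label{sec:back}

Let $\Delta$ be a finite graph with oriented edges. For an edge $e$,
let $a_e$ be its head minus its tail, in the free abelian group on the
vertices. These vectors span a lattice $\LL(\Delta)$, whose rank we
denote by $d(\Delta)$. The edges of any maximal forest give a basis.
The dual lattice $\LL^*(\Delta)$ consists of the integer functions $x$
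on the vertices, modulo the locally constant ones. We write
$dx(e)=\langle a_e,x\rangle$. Volume on $\LL(\Delta)\otimes\R$ is
normalized so that the lattice has covolume one. A function $k$ on the
edges is a \emph{circulation} if $\sum k(e)a_e=0$.

\begin{defn}
A \emph{template} is a connected plane graph $G$ with oriented edges,
together with a partition $E=E_1\sqcup E_2$ of its edges, and a root
vertex and a root face which meet at a corner. A \emph{weight vector}
is an element $w\in(\Z\setminus0)^E$. The signed plane graph $G(w)$ is
obtained by replacing
\begin{itemize}
\item each $e\in E_1$ by $|w_e|$ parallel edges, and
\item each $e\in E_2$ by a path of $|w_e|$ edges.
\end{itemize}
The new edges are oriented like $e$ and have sign $\sgn w_e$. We let
$Y(G,w)$ be the branched double cover of the link with Tait graph
$G(w)$.
\end{defn}

The edges of $G$ correspond to twist regions, and the partition records
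the color of their bigons. Let $G_1$ be the spanning subgraph of $G$
with edge set $E_1$. Form $\overline G$ by contracting a maximal forest
of $G_1$ and deleting the rest of $E_1$. Let $G_2$ be the plane dual of
$\overline G$, with each dual edge crossing the original one from right
to left. Then $\LL^*(G_2)$ is the group of integer circulations $y$ on
$\overline G$, and the dual edge of $e$ pairs with $y$ to give $y(e)$.

\begin{defn}
The \emph{twist graph} of $G$ is $\Gamma=G_1\sqcup G_2$. Its edge set is
$E$. We put $\LL=\LL(\Gamma)$ and $D=d(\Gamma)$, and write $b_e\in\LL$
for the edge vectors of $\Gamma$. The template is \emph{reduced} if
$\Gamma$ has no loops and no parallel edges.
\end{defn}

Equivalently, $E_1$ contains no cycle of $G$ of length at most two, and
$E_2$ contains no cut of $G$ of size at most two. This excludes
nugatory twist regions, and pairs of twist regions which can be merged
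by flypes.

Now let $\Delta$ be a plane graph with a root face and real weights
$w$. If $F$ is a maximal forest, the remaining edges form a spanning
tree of the dual graph, which we direct away from the root face. For
$e\notin F$ put $\sigma_F(e)=1$ if this tree crosses $e$ from right to
left, and $\sigma_F(e)=-1$ otherwise. Define the \emph{tile}
\[
P_F(w)=\frac12\sum_{e\notin F}\sigma_F(e)w_ea_e+
\sum_{e\in F}\Big[-\frac{|w_e|}2,\frac{|w_e|}2\Big]a_e ,
\]
and set
\begin{equation}\label{eq:chi}
\chi_{\Delta,w}=\sum_F\Big(\prod_{e\in F}\sgn w_e\Big)\mathbf 1_{P_F(w)} .
\end{equation}
Let $Q_{\Delta,w}\colon\LL^*(\Delta)\otimes\R\to\LL(\Delta)\otimes\R$
be the map $x\mapsto\sum w_e\,dx(e)\,a_e$. By the Cauchy--Binet formula,
\begin{equation}\label{eq:det}
\int\chi_{\Delta,w}=\sum_F\prod_{e\in F}w_e=\det Q_{\Delta,w} .
\end{equation}
The following is proved in the Appendix. Equalities of functions in it
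hold almost everywhere.

\begin{prop}\label{prop:chi}
\begin{enumerate}
\item If all weights are positive, $\chi_{\Delta,w}$ is the indicator
function of the zonotope $Z(\Delta,w)=\sum_e[-w_e/2,w_e/2]\,a_e$. For
arbitrary weights, $\chi_{\Delta,w}$ does not depend on the embedding or
on the root face.
\item If $\Delta$ is simple and no weight is zero, then
$\int|\chi_{\Delta,w}|>0$.
\item Suppose that $e$ is neither a loop nor a bridge, and that all
other weights are positive. If the line $m+\R a_e$ meets
$Z(\Delta-e,w)$ in $m+[\alpha,\beta]a_e$, then
\[
\chi_{\Delta,w}(m+sa_e)=\mathbf 1_{s>\alpha-w_e/2}-\mathbf 1_{s>\beta+w_e/2} .
\]
On the other lines parallel to $a_e$ the function vanishes.
\end{enumerate}
\end{prop}

For a template we put $\chi_w=\chi_{\Gamma,w}$ and
$V(w)=\int|\chi_w|$. We take the tiles of $\Gamma$ to be the products of
those of $G_1$ and $G_2$. The root face of $G_1$ contains that of $G$,
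and the root face of $G_2$ corresponds to the root vertex of $G$.

From now on, $C$ denotes constants which depend only on $G$. The tiles
scale linearly with $w$, so $V$ is homogeneous of degree $D$. Their
edge directions are fixed, so
\begin{equation}\label{eq:Vlip}
|V(w)-V(w')|\leq C\,t^{D-1}\|w-w'\|
\end{equation}
whenever all entries of $w$ and $w'$ are at most $2t$ in absolute
value.

\begin{exa}
Let $G$ be a triangle with $E=E_1$ and weights $(p,q,-r)$, where
$0<r\leq\min(p,q)$. By Proposition~\ref{prop:chi}(3), $\chi_w$ equals
$-1$ on two triangles of area $r^2/2$, and is non-negative elsewhere.
Hence $V(w)=pq-r(p+q)+2r^2$. When $Y(G,w)$ is a homology sphere, this
is $2r^2\pm1$.
\end{exa}

\begin{rem}
The following interpretation explains the relation to lattice homology;
it is not used below. Interpolate $\frac12\sum w_e\langle b_e,x\rangle^2$
linearly between the hyperplanes $\langle b_e,x\rangle\in\Z$. Near the
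origin this gives $h(x)=\frac12\sum w_e|\langle b_e,x\rangle|$, which is
the support function of a virtual zonotope. For generic $m$, the number
$\chi_w(m)$ is the Euler characteristic of the local homology of $h-m$
at the origin, cf.\ \cite{PK}. In other words, it is the contribution of
one lattice point to the homology of the sublevel sets.
\end{rem}

\section{Review of the spanning tree model}\label{sec:review}

Let $W$ be a connected plane graph with oriented edges, signs
$\mu(\varepsilon)=\pm1$, and a root vertex and root face meeting at a
corner. Let $\Sigma(W)$ be the branched double cover of the link with
Tait graph $W$. The Goeritz matrix $Q$ is the matrix
$\sum\mu(\varepsilon)a_\varepsilon a_\varepsilon^{\top}$ with the row and
column of the root removed. We have $|H_1(\Sigma(W))|=|\det Q|$.

A spanning tree $\TT$ of $W$ determines a function $j$ from the edges to
$\{\pm1\}$ as follows:
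\begin{itemize}
\item if $\varepsilon\in\TT$, then $j(\varepsilon)=1$ exactly when
$\varepsilon$ points away from the root in $\TT$;
\item if $\varepsilon\notin\TT$, then
$j(\varepsilon)=\mu(\varepsilon)\sigma_{\TT}(\varepsilon)$.
\end{itemize}
This is the orientation of $W$ induced by the Kauffman state of $\TT$.
Let $v(\TT)$ be the vector $\sum j(\varepsilon)a_\varepsilon$ with the
root coordinate removed. Let $\delta(\TT)$ be the number of positive
edges of $\TT$.

\begin{thm}[Greene {\cite[Sections~3 and~4]{Greene}}]\label{thm:greene}
Suppose that $\det Q\neq0$. Then $\Sigma(W)$ has a Heegaard diagram whose
complex $\CFa$ is freely generated by the spanning trees of $W$, with the
following properties:
\begin{itemize}
\item Two trees $\TT$ and $\TT'$ lie in the same $\mathrm{Spin}^c$
structure if and only if $v(\TT')-v(\TT)=2Qx$ for an integer vector $x$.
\item Up to an additive constant,
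$\gr(\TT)=\delta(\TT)+\frac14v(\TT)^{\top}Q^{-1}v(\TT)$. \qed
\end{itemize}
\end{thm}

The conventions for the orientation of $\Sigma(W)$, and for left and
right, do not affect our arguments. The first does not change
$\dim\HFa$. The second does not change $\chi_w$, by
Proposition~\ref{prop:chi}(1).

We also need the skein exact triangle of \cite{OSbr}. If $\varepsilon$ is
neither a loop nor a bridge, the groups $\HFa$ of $\Sigma(W)$,
$\Sigma(W-\varepsilon)$ and $\Sigma(W/\varepsilon)$ form an exact
triangle. Loops and bridges correspond to nugatory crossings. By
induction, $\dim\HFa(\Sigma(W))$ is therefore at most the number of
spanning trees of $W$, whatever the determinant is.

\section{The lower bound}\label{sec:bound}

Fix a reduced template $G$ with $n$ edges. In this section all weights
are at most $2t$ in absolute value.

\subsection{Sites}

Let $\TT$ be a spanning tree of $G(w)$. Summing over the edges
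$\varepsilon$ which replace $e$, put
\[
J_e=\sum_\varepsilon j(\varepsilon)\quad(e\in E_1),\qquad
J_e=\sum_\varepsilon\mu(\varepsilon)j(\varepsilon)\quad(e\in E_2).
\]
The \emph{site} of $\TT$ is
\[
s(\TT)=\frac12\sum_{e\in E}J_eb_e .
\]
Since $J_e\equiv w_e\pmod2$ and $|J_e|\leq|w_e|$, every site lies in the
coset $\mathbb A=\frac12\sum w_eb_e+\LL$ and has norm at most $Ct$.

The tree $\TT$ lies over a spanning tree $T$ of $G$. An edge $e\in E_1$
belongs to $T$ when one of its copies is in $\TT$, and an edge $e\in E_2$
belongs to $T$ when its whole path is in $\TT$. Put
\[
T^\sharp=(T\cap E_1)\cup(E_2\setminus T).
\]
To recover $\TT$ from $T$, we choose one of the $|w_e|$ edges over each
$e\in T^\sharp$. It is kept if $e\in E_1$ and omitted if $e\in E_2$. Thus
there are $\prod_{e\in T^\sharp}|w_e|$ trees over $T$. We have
\[
|T^\sharp|=2|T\cap E_1|+|E_2|-d(G),\qquad D=2d(G_1)+|E_2|-d(G).
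\]
Hence $|T^\sharp|\leq D$, with equality exactly when $T\cap E_1$ is a
maximal forest of $G_1$. In that case we call $T$ and $\TT$
\emph{principal}. The map $T\mapsto T^\sharp$ is a bijection from the
principal trees of $G$ to the maximal forests of $\Gamma$. At most
$Ct^{D-1}$ trees of $G(w)$ are not principal.

\begin{lem}\label{lem:sites}
Suppose that $s\in\mathbb A$ is not on the boundary of a tile and is not
the site of a non-principal tree. Then
\[
\sum_{s(\TT)=s}(-1)^{\delta(\TT)}=\pm\chi_w(s).
\]
Furthermore, $|\delta(\TT)-\delta(\TT')|\leq n$ for any two trees, and
\begin{equation}\label{eq:H1}
\Big|\,|H_1(Y(G,w))|-|\det Q_{\Gamma,w}|\,\Big|\leq Ct^{D-1}.
\end{equation}
\end{lem}

\begin{proof}
Let $T$ be principal and let $F=T^\sharp$. We compute $J_e$ for the trees
over $T$.

If $e\in E_1\setminus T$, the dual tree crosses all copies of $e$ in the
same direction, so $J_e=\sigma_T(e)w_e$. Contracting the $E_2$-edges of
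the dual tree of $T$ gives the dual tree of $T\cap E_1$ in $G_1$, with
the same directions. Hence $J_e=\sigma_F(e)w_e$.

If $e\in E_2\cap T$, then $J_e=\pm w_e$ according to the direction of $e$
in $T$. This is also its direction in the tree $T\cap E_2$ of
$\overline G$, which is the dual tree of $F\cap E_2$ in $G_2$. With the
appropriate convention for left and right in $G_2$, we again get
$J_e=\sigma_F(e)w_e$.

If $e\in F$, the summands of $J_e$ have one sign on one side of the
chosen edge and the opposite sign on the other side. The summand of the
chosen edge does not depend on the choice. As the choice varies, $J_e$
therefore takes each value in $\{-|w_e|,-|w_e|+2,\dots,|w_e|\}$ exactly
once, except that it misses one of the two extreme values.

The vectors $b_e$ with $e\in F$ form a basis of $\LL$. It follows that the
sites of the trees over $T$ are distinct, lie in $P_F(w)$, and include
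every point of $\mathbb A$ in the interior of $P_F(w)$.

For any tree $\TT$, principal or not,
\[
\delta(\TT)=\#\{e\in T^\sharp\cap E_1: w_e>0\}
-\#\{e\in T^\sharp\cap E_2: w_e>0\}+\sum_{e\in E_2,\ w_e>0}w_e .
\]
This gives the bound on the variation of $\delta$. It also shows that for
principal trees $(-1)^{\delta(\TT)}$ equals $\prod_{e\in F}\sgn w_e$ up to
a sign independent of $\TT$. The first claim now follows from
\eqref{eq:chi}. By the matrix-tree theorem,
$|\det Q|=|\sum_\TT(-1)^{\delta(\TT)}|$. The principal trees contribute
$\pm\det Q_{\Gamma,w}$ to this sum by \eqref{eq:det}, which proves
\eqref{eq:H1}.
\end{proof}

\subsection{Gradings}

Write elements of $\LL^*=\LL^*(G_1)\oplus\LL^*(G_2)$ as $u=(x,y)$, where
$x$ is a function on the vertices of $G$ and $y$ is a circulation on
$\overline G$. Define two maps $\LL^*\to\LL$ by
\[
S_w(x,y)=\big(Q_{G_1,w}\,x,\ -Q_{G_2,w}\,y\big),\qquad
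B(x,y)=\Big(\sum_{e\in E_2}y(e)a_e,\ \sum_{e\in E_2}dx(e)b_e\Big).
\]
Here $a_e$ denotes the edge vector in $G$. The first component of $B$
lies in $\LL(G_1)$ because $y$ is a circulation on $\overline G$. The
second vanishes when $x$ is constant on each component of $G_1$. So $B$
is well defined. It does not depend on $w$, and
$|\det S_w|=|\det Q_{\Gamma,w}|$.

\begin{lem}\label{lem:gr}
Suppose that $Y(G,w)$ is a rational homology sphere. Let $\TT$ and $\TT'$
lie in the same $\mathrm{Spin}^c$ structure and have sites $s$ and $s'$.
Then there is a $u\in\LL^*$ with
\[
s'-s=(S_w+B)u,\qquad
\gr(\TT')-\gr(\TT)=\langle s+s',u\rangle+\delta(\TT')-\delta(\TT).
\]
\end{lem}

\begin{proof}
By Theorem~\ref{thm:greene}, $v'-v=2Qx$ for an integer function $x$ on
the vertices of $G(w)$ which vanishes at the root. This says that
\[
k=\tfrac12(j'-j)-\mu\,dx
\]
is an integer circulation on $G(w)$. It is constant along the path over
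each $e\in E_2$; denote its value there by $-y(e)$. Keep the name $x$
for the restriction to the vertices of $G$. The circulation condition at
these vertices reads
\[
\sum_{e\in E_1}\tfrac12(J'_e-J_e)\,a_e
=\sum_{e\in E_1}w_e\,dx(e)\,a_e+\sum_{e\in E_2}y(e)\,a_e .
\]
Summing coordinates over each component of $G_1$, we see that $y$ is a
circulation on $\overline G$. Summing $\mu k$ along the path over
$e\in E_2$ gives
\[
\tfrac12(J'_e-J_e)=dx(e)-w_e\,y(e).
\]
Together these two formulas say that $s'-s=(S_w+B)u$ for $u=(x,y)$.

For the gradings, we have
\[
\tfrac14\big(v'^{\top}Q^{-1}v'-v^{\top}Q^{-1}v\big)
=\tfrac12\langle v+v',x\rangle
=\tfrac12\sum_\varepsilon\big(j(\varepsilon)+j'(\varepsilon)\big)\,dx(\varepsilon).
\]
The edges over $e\in E_1$ contribute $\frac12(J_e+J_e')\,dx(e)$. On an
edge over $e\in E_2$ we have $dx=\mu\,(\frac12(j'-j)+y(e))$, and
$(j+j')(j'-j)=0$ since $j$ and $j'$ take the values $\pm1$. These edges
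therefore contribute $\frac12(J_e+J_e')\,y(e)$. The total is
$\langle s+s',u\rangle$.
\end{proof}

\subsection{Large determinants}

\begin{prop}\label{prop:generic}
There is a constant $C_0$ with the following property. Suppose that
$0<\theta\leq1$, that $\theta^Dt\geq C_0$, and that
$|\det Q_{\Gamma,w}|\geq(\theta t/2)^D$. Then
\[
\dim\HFa(Y(G,w))\geq V(w)-C\,\theta^{-D^2}t^{D-1}.
\]
\end{prop}

\begin{proof}
By Cramer's rule, $\|S_w^{-1}\|\leq C\theta^{-D}t^{-1}$. If $C_0$ is large,
then $S_w+B$ is invertible and its inverse obeys a bound of the same
form. For large $C_0$, \eqref{eq:H1} also shows that $Y(G,w)$ is a
rational homology sphere. Sites have norm at most $Ct$, so the vector $u$
of Lemma~\ref{lem:gr} has norm at most $R=C\theta^{-D}$. It vanishes
exactly when $s=s'$.

Fix a ball of radius $Ct$ which contains all sites and all tiles. Call a
point $s\in\mathbb A$ in this ball \emph{exceptional} if one of the
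following holds:
\begin{itemize}
\item $s$ is on the boundary of a tile;
\item $s$ is the site of a non-principal tree;
\item $|\langle 2s+(S_w+B)u,u\rangle|\leq n+1$ for some nonzero
$u\in\LL^*$ with $\|u\|\leq R$.
\end{itemize}
Each of the first two conditions holds for at most $Ct^{D-1}$ points. For
a fixed $u$, choose a coordinate in which $u$ is nonzero. Once the other
coordinates of $s$ are fixed, the third condition leaves at most $n+2$
values for this one. There are at most $CR^D$ vectors $u$. So the number
of exceptional points is at most $C\theta^{-D^2}t^{D-1}$.

Let $s$ be non-exceptional, and let $\TT$ have site $s$. By
Lemmas~\ref{lem:sites} and~\ref{lem:gr}, any tree in the same
$\mathrm{Spin}^c$ structure with a different site has grading differing
from $\gr(\TT)$ by more than one. The differential cannot connect it to
$\TT$ in either direction. Hence the trees with site $s$ span a direct
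summand of $\CFa$.

Within this summand $u=0$, so grading differences in a $\mathrm{Spin}^c$
structure are differences of $\delta$. Thus the differential changes the
parity of $\delta$. By Lemma~\ref{lem:sites}, the homology of the summand
has dimension at least $|\chi_w(s)|$.

It remains to sum over $s$. The function $|\chi_w|$ is bounded by $C$. It
is constant on every fundamental cell of $\mathbb A$ which misses the
boundaries of the tiles, and at most $Ct^{D-1}$ cells meet them. So
$\sum_{s\in\mathbb A}|\chi_w(s)|\geq V(w)-Ct^{D-1}$. Discarding the
exceptional points gives the claim.
\end{proof}

\subsection{Arbitrary determinants}

\begin{lem}\label{lem:lip}
Suppose that $w'$ is obtained from $w$ by increasing one $|w_e|$ by one,
keeping its sign. Then
\[
\big|\dim\HFa(Y(G,w'))-\dim\HFa(Y(G,w))\big|\leq Ct^{D-1}.
\]
\end{lem}

\begin{proof}
Let $\varepsilon$ be the new edge of $G(w')$. It is neither a loop nor a
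bridge, since $G$ is reduced. One of its resolutions is $G(w)$. The other
is $G(w')/\varepsilon$ if $e\in E_1$, and $G(w')-\varepsilon$ if
$e\in E_2$. The spanning trees of this other graph correspond to the trees
of $G(w')$ for which $e\in T^\sharp$ and the edge chosen over $e$ is
$\varepsilon$. There are at most $Ct^{D-1}$ of them. The claim follows
from the skein triangle and the bound at the end of
Section~\ref{sec:review}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A simple planar graph $\Delta$ has at most $3d(\Delta)$ edges, so
$n\leq3D$. The statements about $V$ follow from \eqref{eq:Vlip} and
Proposition~\ref{prop:chi}(2). The statement about $H_1$ follows from
\eqref{eq:det} and \eqref{eq:H1}.

In proving \eqref{eq:main} we may assume that $t$ is large, by increasing
$C$. Put $\eta=1/(D^2+1)$, $\theta=t^{-\eta}$ and $h=\lceil\theta t\rceil$.
Fix a maximal forest $F$ of $\Gamma$. For $I\subseteq F$, let $w^I$ be
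obtained from $w$ by increasing $|w_e|$ by $h$ for each $e\in I$, keeping
the signs. By \eqref{eq:det},
\[
\sum_{I\subseteq F}(-1)^{|I|}\det Q_{\Gamma,w^I}=\pm h^D .
\]
So one of these vectors, say $w'$, satisfies
$|\det Q_{\Gamma,w'}|\geq(\theta t/2)^D$. Its entries are at most $2t$ in
absolute value, and $\theta^Dt\geq t^{1/2}\geq C_0$.
Proposition~\ref{prop:generic} therefore applies to $w'$. By
Lemma~\ref{lem:lip} and \eqref{eq:Vlip},
\[
\dim\HFa(Y(G,w))\geq V(w)-C\,h\,t^{D-1}-C\,\theta^{-D^2}t^{D-1}.
\]
Both error terms are at most $Ct^{D-\eta}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:poinc}]
There are finitely many templates with $n$ edges. For each reduced one,
$V$ has a positive minimum on the compact set $1/K\leq|w_e|\leq1$. Now
apply \eqref{eq:main}, the homogeneity of $V$, and the inequality
$D\geq n/3$.
\end{proof}

\section{Diagrams with one non-alternating twist region}\label{sec:cut}

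The quasi-alternating links form the smallest class which contains the
unknot and is closed under the following rule: if both resolutions of a
crossing of $L$ lie in the class, and their determinants add up to
$\det L$, then $L$ lies in the class. Their branched double covers are
$L$-spaces \cite{OSbr}.

\begin{lem}\label{lem:qa}
Let $W$ be a connected plane graph with $r$ negative edges, all joining
two distinct vertices $a$ and $b$. Suppose that some cut separating $a$
from $b$ contains fewer than $r$ positive edges. Then the link with Tait
graph $W$ is quasi-alternating.
\end{lem}

\begin{proof}
Choose such a cut with the least number $\lambda$ of positive edges. Let
$\tau_0$ be the number of spanning trees consisting of positive edges. Let
$\tau_1$ be the number of spanning forests consisting of positive edges
which have two components, one containing $a$ and the other $b$. Then
$\tau_1>0$ and $\det Q=\tau_0-r\tau_1$. In each tree counted by $\tau_0$,
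the path from $a$ to $b$ uses an edge of the cut. Removing that edge gives
a forest counted by $\tau_1$. So $\tau_0\leq\lambda\tau_1$, and
$\det Q<0$.

We argue by induction on the number of positive edges. Suppose first that
some positive edge $f$ is not in the cut. If $f$ is a loop or a bridge,
we delete or contract it without changing the link. Otherwise both $W-f$
and $W/f$ satisfy the hypothesis. Their Goeritz determinants are negative
and add up to $\det Q$, so the link is quasi-alternating.

Suppose now that every positive edge is in the cut. Comparing with the
cuts around $a$ and around $b$, we see that every positive edge joins $a$
to $b$. The link is then the $(2,\pm(r-\lambda))$ torus link, which is
quasi-alternating.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cut}]
The first statement is Lemma~\ref{lem:qa}. If the second fails, there is
a sequence of counterexamples with $t\to\infty$. Passing to a subsequence,
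we may assume that the template $G$ and its negative edge $e\in E_1$ are
fixed, and that $w/t$ converges to a vector $\omega$ with no zero
coordinate.

Let $\ell$ be the minimal capacity of a cut of $\Gamma-e$ separating the
ends of $e$, with capacities $\omega$. The paths over $E_2$ contribute at
most $n$ to $\lambda$, so $\lambda/t\to\ell$. Hence $0<|\omega_e|<\ell$. In
particular, $e$ is not a bridge of $\Gamma$.

Consider the chords of $Z=Z(\Gamma-e,\omega)$ parallel to $b_e$, with
length measured in units of $b_e$. By the max-flow min-cut theorem, the
chord through the origin has length $\ell$. Since $\Gamma$ is simple, some
linear functional vanishes on $b_e$ and on no other $b_f$. It attains its
maximum on $Z$ at a single vertex, and the chords near that vertex are
arbitrarily short.

Thus the chords longer than $|\omega_e|$ and the chords shorter than
$|\omega_e|$ both form sets of positive measure. By
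Proposition~\ref{prop:chi}(3), $\chi_\omega$ takes each sign on a set of
positive measure. Therefore $V(\omega)>|\int\chi_\omega|$.
Theorem~\ref{thm:main} now gives $\dim\HFa(Y(G,w))>|H_1(Y(G,w))|$ for
large $t$, which is a contradiction.
\end{proof}

\section{Appendix: virtual zonotopes}

We prove Proposition~\ref{prop:chi} directly from \eqref{eq:chi}. For
$\vartheta\in\LL^*(\Delta)\otimes\R$ put
$\vartheta_e=\langle a_e,\vartheta\rangle$. The Laplace transform of
$\chi_{\Delta,w}$ is
\[
X_{\Delta,w}(\vartheta)=\sum_F\ \prod_{e\in F}\int_{-w_e/2}^{w_e/2}
\exp(s\vartheta_e)\,ds\ \prod_{e\notin F}\exp\big(\sigma_F(e)w_e\vartheta_e/2\big).
\]
This is an analytic function of $w$. Consequently, an identity between
such transforms which holds for positive weights holds for all weights.

\begin{proof}[Proof of Proposition~\ref{prop:chi}]
(1) Let the weights be positive. The tiles lie in $Z(\Delta,w)$. Their
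volumes add up to $\sum_F\prod_{e\in F}w_e$, which is the volume of the
zonotope \cite{She}. So it suffices to show that their interiors are
disjoint.

Suppose that $m$ is interior to both $P_F$ and $P_{F'}$. Write
$m=\sum c_ea_e=\sum c'_ea_e$ as in the definitions of these two tiles. Then
$c-c'$ is a circulation. Hence there is a function $\psi$ on the faces,
vanishing on the root face, such that $c_e-c'_e$ is the value of $\psi$ to
the left of $e$ minus its value to the right. For $e\notin F$ we have
$\sigma_F(e)(c_e-c'_e)\geq0$. So $\psi$ is non-decreasing along the dual
tree of $F$, and $\psi\geq0$. By symmetry $\psi\leq0$, and thus $c=c'$.
Since $F$ is the set of edges with $|c_e|<w_e/2$, we get $F=F'$.

This proves the first claim. It shows that $X_{\Delta,w}$ is independent of
the choices for positive weights, and hence for all weights.

(2) We use induction on $d(\Delta)$. For $d(\Delta)=0$ the function is the
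constant $1$ on a point. Let $d(\Delta)>0$.

For positive weights, the facets of $Z(\Delta,w)$ come in opposite pairs,
one pair for each bond (minimal nonempty cut) of $\Delta$. Their primitive
outer normals $\nu$ are plus and minus the indicator function of one side
of the bond. Let $\Delta_\nu$ be $\Delta$ with the bond deleted, and put
$z_\nu=\frac12\sum_e d\nu(e)\,w_ea_e$. The facet with normal $\nu$ is
$z_\nu+Z(\Delta_\nu,w)$. For any vector $b$, the divergence theorem gives
\[
\langle b,\vartheta\rangle X_{\Delta,w}(\vartheta)=
\sum_\nu\langle b,\nu\rangle\exp\langle z_\nu,\vartheta\rangle\,
X_{\Delta_\nu,w}(\vartheta).
\]
By analyticity this holds for all $w$.

Suppose that $\chi_{\Delta,w}=0$. Then the right-hand side is the Laplace
transform of the zero measure. Its summand for $\nu$ is the transform of a
measure with a density on the hyperplane
$\langle\,\cdot\,,\nu\rangle=\kappa/2$, where $\kappa$ is the total weight
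of the bond. If $\kappa\neq0$, no other summand lives on this hyperplane.
Choosing $b$ with $\langle b,\nu\rangle\neq0$, we then get
$\chi_{\Delta_\nu,w}=0$, contrary to the inductive hypothesis.

So every bond has total weight zero. Every cut is a disjoint union of
bonds, so every cut has total weight zero too. Let $e$ be an edge with
ends $p$ and $q$. Since $\Delta$ is simple, $2w_e$ is the sum of the
weights of the cuts around $p$ and around $q$, minus the weight of the cut
around $\{p,q\}$. Hence $w_e=0$, a contradiction.

(3) For $w_e>0$ the formula follows from (1), because $Z(\Delta,w)$ is the
sum of $Z(\Delta-e,w)$ and a segment. For every real $w_e$, the right-hand
side is bounded and compactly supported, and its Laplace transform is
analytic in $w_e$. So the formula holds for all $w_e$.
\end{proof}

\end{document}
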